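\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\arabic*),font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\KK}{K\!K}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
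\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

\title{A short proof of Kucerovsky's theorem\\ for half-closed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kucerovsky's theorem recognises an unbounded Kasparov product by means of a connection condition and a positivity condition. Van den Dungen has relaxed the latter to a relative lower bound, and has proved three local variants of the theorem for half-closed modules. We give a short proof of a single theorem which contains all four of these results. The proof needs no localised operators, partitions of unity or double resolvent integrals. It also shows that the local positivity condition is sufficient by itself, so that the `strong positivity' and `differentiability' hypotheses can be dropped.

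\medskip\noindent
\emph{Keywords}: Kasparov product; half-closed modules; local positivity.

\noindent
\emph{Mathematics Subject Classification 2020}: 19K35.
\end{abstract}

\section{Introduction}

For $C^*$-algebras $A$, $B$ and $C$, the Kasparov product \cite{Kas80}
\[
\KK(A,B)\times\KK(B,C)\to\KK(A,C)
\]
is usually computed by guessing a cycle and then verifying the guess. For bounded cycles, one verifies the connection and positivity conditions of Connes and Skandalis \cite{CS84}. Kucerovsky \cite{Kuc97} found counterparts of these conditions for the unbounded cycles of Baaj and Julg \cite{BJ83}. If $\D$ is the candidate for the product of $\D_1$ and $\D_2$, and $\mS:=\D_1\hot1$, then his positivity condition asks that the form $\Re\ip{\D\psi}{\mS\psi}$ be bounded below.

On an incomplete manifold, a Dirac operator need only be symmetric, and the appropriate cycles are Hilsum's half-closed modules \cite{Hil10}. A first version of Kucerovsky's theorem for such cycles is due to Kaad and Van Suijlekom \cite{KS19}; when the first module is essential, its hypotheses force $\D_1$ to be self-adjoint. This restriction was removed by Van den Dungen \cite{Dun20}. Given an almost idempotent approximate unit $\{u_n\}$ in the dense subalgebra of $A$, he introduced the \emph{local positivity condition}: for each $n$, one has $u_n\Dom\D\subset\Dom\mS$ and, for some constant $c_n\geq0$,
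\begin{equation}\label{eq:local}
2\Re\ip{\D u_n\psi}{\mS u_n\psi}\geq-c_n\ip{u_n\psi}{(1+\D^*\D)^{\frac12}u_n\psi},\qquad\psi\in\Dom\D .
\end{equation}
Assuming the connection condition, he proved that $\D$ represents the product under any one of the following hypotheses:
\begin{itemize}
\item a variant of \eqref{eq:local} formulated in terms of $u_n\D u_n$ \cite[Theorem 6.3]{Dun20};
\item \eqref{eq:local}, strengthened by a positive term on the right \cite[Theorem 6.11]{Dun20};
\item \eqref{eq:local}, together with a differentiability condition on $u_n$ \cite[Theorem 6.13]{Dun20};
\item for self-adjoint operators, \eqref{eq:local} with $u_n$ replaced by $1$ \cite[Theorem 3.3]{Dun20}.
\end{itemize}
His proof of the three local statements, which is the only one we know of, passes to the self-adjoint operators $u_n\D u_n$ and $u_n\D_1u_n$. Rescaled bounded transforms of the latter are glued by a partition of unity into a new representative of $[\D_1]$. Positivity is then extracted from a double resolvent integral, in which one error term needs a separate treatment for each statement.

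In this article we derive all four results from Theorem~\ref{thm:main}, which shows in addition that \eqref{eq:local} needs no supplementary hypothesis. The simplification has three sources.
\begin{enumerate}[label=(\Roman*)]
\item The connection condition implies that the anticommutator in the Connes--Skandalis theorem is unchanged, modulo compact operators, when $\D_1$ is replaced by $\D_1/r$. A lower bound of order $1/r$ therefore gives exact positivity for the \emph{original} bounded transforms, however the constant depends on the localisation. Nothing has to be glued.
\item The operators $\D$ and $\mS$ can be made bounded one after the other, each by a single resolvent integral. The troublesome error term is integrable because $u[\D,\phi]u=0$ whenever $u,\phi$ are self-adjoint and $\phi u=u$.
\item Local positivity passes directly to the self-adjoint operator $\left(\begin{smallmatrix}0&\D^*\\ \D&0\end{smallmatrix}\right)$, so the operators $u_n\D u_n$ play no role in the argument.
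\end{enumerate}

Several of our tools are borrowed. Estimating the anticommutator through resolvents goes back to \cite{Kuc97}, and we follow Lesch and Mesland \cite{LM19} in using the arctangent as normalising function. Rescaling $\D_1$ and inserting nested cut-offs are taken from \cite{Dun20}. The matrix in (III) is a standard device, which also occurs in \cite{KS19,Dun20}. That a connection commutes with the compact operators of the first module, modulo compacts, is a basic fact from the theory of connections \cite{CS84,Ska84}. Our contribution is the use of this fact in (I), the estimate in (II), and the resulting proof.

Section~\ref{sec:prelim} recalls the two results that we use without proof, namely the Connes--Skandalis theorem and Hilsum's theorem on the bounded transform, and then deals with the connection condition. Apart from these we need only the basic theory of regular operators \cite[Chapters 9 and 10]{Lan95}. Section~\ref{sec:positivity} contains the two estimates of (II). In Section~\ref{sec:product} we prove the main theorem and deduce the four results listed above.

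\subsection{Notation}

All $C^*$-algebras are $\Z_2$-graded and $\sigma$-unital, and all Hilbert modules are $\Z_2$-graded and countably generated. Commutators are graded, and representations are suppressed from the notation. Approximate units are even, positive and contractive; one is \emph{almost idempotent} if $u_{n+1}u_n=u_n$ for all $n$. We put $\Re x:=\frac12(x+x^*)$. For adjointable operators, $X\sim Y$ means that $X-Y$ is compact. An operator on $E$ is \emph{positive modulo compacts} if its image in the quotient of $\End(E)$ by the compact operators is positive. Symmetric operators are densely defined, and $F_\D:=\D(1+\D^*\D)^{-\frac12}$ for regular $\D$.

\section{Preliminaries on \texorpdfstring{$\KK$}{KK}-theory}
\label{sec:prelim}

\subsection{The Kasparov product}

Recall that a Kasparov $A$-$B$-module $(A,E,F)$ has an odd operator $F\in\End(E)$ for which $[F,a]$, $a(F-F^*)$ and $a(F^2-1)$ are compact for all $a\in A$. If $E=E_1\hot_BE_2$ and $\psi\in E_1$, we write $T_\psi\colon E_2\to E$ for the map $\eta\mapsto\psi\hot\eta$, and
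\[
\til T_\psi:=\mattwo{0}{T_\psi}{T_\psi^*}{0}\in\End(E\oplus E_2).
\]

\begin{thm}[{\cite[Theorem A.3]{CS84}, \cite[Proposition 5]{Kuc97}}]\label{thm:CS}
Let $A$ be separable, and let $(A,(E_1)_B,F_1)$, $(B,(E_2)_C,F_2)$ and $(A,E_1\hot_BE_2,F)$ be Kasparov modules. Suppose that
\begin{enumerate}
\item $[F\oplus F_2,\til T_\psi]$ is compact for all $\psi\in A\cdot E_1$;
\item $a^*[F,F_1\hot1]a$ is positive modulo compacts for all $a\in A$.
\end{enumerate}
Then $[F]=[F_1]\hot_B[F_2]$ in $\KK(A,C)$.
\end{thm}

The second reference is only needed if $A$ acts non-essentially on $E_1$.

\subsection{Half-closed modules}

For an odd regular symmetric operator $\D$, let $\Lip(\D)$ consist of the adjointable operators $T$ which preserve $\Dom\D$ and for which $[\D,T]$ is bounded. This space contains the homogeneous components of its elements. If $T\in\Lip(\D)$ is homogeneous and self-adjoint, then $[\D,T]$ is symmetric or skew-symmetric, so it extends to an adjointable operator; taking adjoints shows that also $T\in\Lip(\D^*)$.

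\begin{defn}[\cite{Hil10}]
Let $\A\subset A$ be a dense $*$-subalgebra, let $A$ act on a Hilbert $B$-module $E$, and let $\D$ be an odd regular symmetric operator on $E$. The triple $(\A,E,\D)$ is a \emph{half-closed module} if, for all $a\in\A$, we have $a\in\Lip(\D)$ and $a\Dom\D^*\subset\Dom\D$, and $a(1+\D^*\D)^{-1}$ is compact.
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{Hil10}; see also \cite{KS19}}]\label{thm:Hilsum}
If $(\A,E,\D)$ is half-closed, then $(A,E,F_\D)$ is a Kasparov module.
\end{thm}

The class of a half-closed module is by definition $[\D]:=[F_\D]$.

\subsection{Resolvents and doubling}

Suppose first that $\D$ is odd, regular and self-adjoint. For real $\mu\neq0$ and $r>0$ we put
\[
R_\mu:=(\D+i\mu)^{-1},\qquad f_r(x):=\tfrac2\pi\arctan(x/r).
\]
The integral of $\frac1\pi R_\mu$ over $r\leq|\mu|\leq N$ equals $f_r(\D)-f_N(\D)$. The contractions $f_N(\D)$ tend strongly to zero, since $\|f_N(\D)\psi\|\leq\|\D\psi\|/N$ on $\Dom\D$. Hence
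\begin{equation}\label{eq:integral}
f_r(\D)=\frac1\pi\int_{|\mu|\geq r}R_\mu\,d\mu ,
\end{equation}
where the integral is the strong limit of these symmetric truncations. For homogeneous $T\in\Lip(\D)$ and $\epsilon:=(-1)^{\deg T}$, we also have the resolvent identity
\begin{equation}\label{eq:resolvent}
R_\mu T-\epsilon\,TR_{\epsilon\mu}=-\epsilon\,R_\mu[\D,T]R_{\epsilon\mu}.
\end{equation}

If $\D$ is merely regular and symmetric, we use the odd regular self-adjoint operator and the even isometry
\[
\til\D:=\mattwo{0}{\D^*}{\D}{0}\ \text{ on }E\oplus E,\qquad
V\colon E\to E\oplus E,\quad V\psi:=\tfrac1{\sqrt2}(\psi,\psi).
\]
Both summands carry the grading of $E$. Operators $T\in\End(E)$ act diagonally on $E\oplus E$, so that $TV=VT$. Homogeneous self-adjoint elements of $\Lip(\D)$ belong to $\Lip(\til\D)$.

\begin{lem}\label{lem:double}
Let $(\A,E,\D)$ be half-closed and let $a\in A$. Then $g(\til\D)a$ is compact for all $g\in C_0(\R)$, and $f_r(\til\D)Va\sim VF_\D a$ for all $r>0$.
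\end{lem}
\begin{proof}
With $F:=F_\D$ we have
\[
F_{\til\D}=\mattwo{0}{F^*}{F}{0},\qquad(1+\til\D^2)^{-1}=\mattwo{1-F^*F}{0}{0}{1-FF^*}.
\]
Theorem~\ref{thm:Hilsum} gives $F^*a\sim Fa$ and $F^*Fa\sim FF^*a\sim a$. Thus $(1+\til\D^2)^{-1}a$ is compact, which implies the first claim. As $f_r(x)-x(1+x^2)^{-\frac12}$ vanishes at infinity, it follows that $f_r(\til\D)Va\sim F_{\til\D}Va\sim VFa$.
\end{proof}

\subsection{The connection condition}

\begin{assumption}\label{ass:modules}
The algebra $A$ is separable, and $(\A,(E_1)_B,\D_1)$, $(\B,(E_2)_C,\D_2)$ and $(\A,E_C,\D)$ are half-closed modules, where $E=E_1\hot_BE_2$ and $a\in A$ acts on $E$ as $a\hot1$. We write $\mS:=\D_1\hot1$.
\end{assumption}

\begin{defn}\label{defn:connection}
The \emph{connection condition} holds if the closure of the set
\[
\{\psi\in E_1:\til T_\psi\in\Lip(\D\oplus\D_2)\}
\]
contains $A\cdot E_1$.
\end{defn}

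In \cite[Definition 2.10]{Dun20} this set is required to contain a dense subspace of $\Dom\D_1$, which implies the condition above. Part (1) of the next proposition is known \cite{Kuc97,KS19,Dun20}; we include the usual Baaj--Julg argument for completeness.

\begin{prop}\label{prop:connection}
Under Assumption~\ref{ass:modules}, the connection condition implies:
\begin{enumerate}
\item $[F_\D\oplus F_{\D_2},\til T_\psi]$ is compact for all $\psi\in A\cdot E_1$;
\item if $K\in\End(E_1)$ is odd and $Ka$ is compact for all $a\in A$, then $a^*[F_\D,K\hot1]a$ is compact for all $a\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The operator $\D':=\D\oplus\D_2$ defines a half-closed module for $A\oplus B$, with bounded transform $F':=F_\D\oplus F_{\D_2}$. Let $\psi$ be homogeneous with $T:=\til T_\psi\in\Lip(\D')$, and let $e=a\oplus b\in A\oplus B$ be even and self-adjoint. Applying \eqref{eq:integral} and \eqref{eq:resolvent} to $\til\D'$, we find
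\[
[f_1(\til\D'),T]e=-\frac\epsilon\pi\int_{|\mu|\geq1}R_\mu[\til\D',T]R_{\epsilon\mu}\,e\,d\mu .
\]
The integrand has norm $\mO(\mu^{-2})$ and is compact by Lemma~\ref{lem:double}, so the integral is compact. Since $eTe=\til T_{a\psi b}$, Theorem~\ref{thm:Hilsum} and Lemma~\ref{lem:double} give
\[
[F',\til T_{a\psi b}]\sim e[F',T]e\sim eV^*[f_1(\til\D'),T]Ve\sim0 .
\]
By additivity and continuity in $\psi$, the left-hand side is compact for every $\psi\in A\cdot E_1$. Now let $a$ and $b$ run through approximate units.

(2) For homogeneous $a,b\in A$ we have $b[F_\D,K\hot1]a\sim\pm[F_\D,bKa\hot1]$, so it suffices to show that the latter is compact. The compact operator $bKa$ is unchanged in the limit when multiplied on both sides by an approximate unit of $A$. It is therefore a norm limit of sums of rank-one operators $\xi\ip{\zeta}{\cdot}$ with $\xi,\zeta\in A\cdot E_1$. Such an operator acts on $E$ as $T_\xi T_\zeta^*$. Finally, $[F_\D,T_\xi T_\zeta^*]$ is a corner of $[F',\til T_\xi\til T_\zeta]$, which is compact by (1) and the Leibniz rule.
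\end{proof}

\section{Local positivity}
\label{sec:positivity}

We begin with a form of Reid's inequality \cite{Rei51}. It takes the place of the interpolation estimate \cite[Lemma 7.7]{LM19}.

\begin{lem}\label{lem:Reid}
Let $W$ be symmetric, and let $Z$ be adjointable with $\Ran Z\subset\Dom W$. Then $WZ$ is adjointable. If $Z\geq0$, then $ZWZ\leq\|WZ\|\,Z$.
\end{lem}
\begin{proof}
The closed graph theorem shows that $WZ$ is bounded. The identity $\ip{WZ\xi}{\eta}=\ip{\xi}{Z^*W\eta}$ for $\eta\in\Dom W$ then shows that $Z^*W$ is bounded, and that its extension is an adjoint of $WZ$. If $Z\geq0$, then $ZWZ$ is self-adjoint and
\[
(ZWZ)^2=Z(WZ)(WZ)^*Z\leq\|WZ\|^2Z^2 .
\]
Since the square root is operator monotone, $ZWZ\leq|ZWZ|\leq\|WZ\|\,Z$.
\end{proof}

In the rest of this section, $\D$ and $\mS$ denote arbitrary odd regular \emph{self-adjoint} operators on a Hilbert module $E$.

\begin{assumption}\label{ass:local}
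We are given even self-adjoint operators $u,\phi\in\End(E)$ and a symmetric operator $W$ with $\Dom\D\subset\Dom W$, such that
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $u\in\Lip(\D)\cap\Lip(\mS)$, $\phi\in\Lip(\D)$, and $\phi u=u$;
\item\label{L2} $\phi\Dom\D\subset\Dom\mS$;
\item\label{L3} $\Re\ip{\D\phi\xi}{\mS\phi\xi}\geq-\ip{\xi}{W\xi}$ for all $\xi\in\Dom\D$.
\end{enumerate}
\end{assumption}

The first estimate replaces $\D$ by a bounded operator.

\begin{prop}\label{prop:first}
Under Assumption~\ref{ass:local}, put $G:=uf_1(\D)u$. Then there exists $c\geq0$ such that
\begin{equation}\label{eq:mixed}
\Re\ip{G\psi}{\mS\psi}\geq-c\,\ip{\psi}{\psi},\qquad\psi\in\Dom\mS .
\end{equation}
\end{prop}
\begin{proof}
Let $\psi\in\Dom\mS$ and $|\mu|\geq1$, and set $\xi:=R_\mu u\psi$. Then $(\D+i\mu)\phi\xi=u\psi+[\D,\phi]\xi$. We pair this with $\mS\phi\xi$ and take real parts. The term containing $i\mu$ drops out because $\ip{\phi\xi}{\mS\phi\xi}$ is self-adjoint, and we are left with
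\begin{equation}\label{eq:identity}
\Re\ip{\phi\mS u\psi}{R_\mu u\psi}=\Re\ip{\D\phi\xi}{\mS\phi\xi}-\Re\ip{[\D,\phi]\xi}{\mS\phi\xi}.
\end{equation}

For the first term on the right, let $P:=(1+\D^2)^{\frac12}$ and $c_1:=\|WP^{-1}\|$. By \ref{L3} and Lemma~\ref{lem:Reid} with $Z=P^{-1}$,
\[
\Re\ip{\D\phi\xi}{\mS\phi\xi}\geq-c_1\ip{\xi}{P\xi}=-c_1\ip{u\psi}{P(\D^2+\mu^2)^{-1}u\psi}.
\]

The last inner product in \eqref{eq:identity} equals $\ip{\psi}{X^*Yu\psi}$, where
\[
X:=[\D,\phi]R_\mu u,\qquad Y:=\mS\phi R_\mu=(\mS\phi R_1)(\D+i)R_\mu .
\]
Clearly $X=\mO(|\mu|^{-1})$ in norm. By \ref{L2} and Lemma~\ref{lem:Reid}, $Y$ is adjointable, and $\|Y\|\leq\|\mS\phi R_1\|$. From $\phi u=u=u\phi$ we get $u[\D,\phi]u=0$. Substituting $R_\mu u=uR_\mu-R_\mu[\D,u]R_\mu$ therefore gives
\begin{align*}
uX&=-u[\D,\phi]R_\mu[\D,u]R_\mu=\mO(\mu^{-2}),\\
Yu-uY&=[\mS,u]\phi R_\mu-Y[\D,u]R_\mu=\mO(|\mu|^{-1}).
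\end{align*}
Consequently $X^*Yu=(uX)^*Y+X^*(Yu-uY)$ has norm at most $c_2\mu^{-2}$, with $c_2$ independent of $\mu$. Thus \eqref{eq:identity} yields
\[
\Re\ip{\phi\mS u\psi}{R_\mu u\psi}\geq-c_1\ip{u\psi}{P(\D^2+\mu^2)^{-1}u\psi}-c_2\mu^{-2}\ip{\psi}{\psi}.
\]

We integrate over $1\leq|\mu|\leq N$. Here $x^2+\mu^2\geq\frac12(1+x^2+\mu^2)$ for all $x\in\R$, so the integral of $P(\D^2+\mu^2)^{-1}$ is at most $2\pi$. Letting $N\to\infty$ and using \eqref{eq:integral}, we obtain
\[
\Re\ip{\phi\mS u\psi}{f_1(\D)u\psi}\geq-\big(2c_1\|u\|^2+\tfrac2\pi c_2\big)\ip{\psi}{\psi}.
\]
Since $\phi\mS u\psi=u\mS\psi+\phi[\mS,u]\psi$ and $[\mS,u]$ is adjointable, \eqref{eq:mixed} follows.
\end{proof}

\begin{remark}
The last term of \eqref{eq:identity} corresponds to the term $\hat M$ in \cite[\S5]{Dun20}, which is the reason for the supplementary hypotheses there. Estimating $X$ and $Y$ separately only gives $\mO(|\mu|^{-1})$, which just fails to be integrable.
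\end{remark}

The second estimate replaces $\mS$ by a bounded operator.

\begin{prop}\label{prop:second}
If an odd self-adjoint $G\in\End(E)$ satisfies \eqref{eq:mixed}, then
\[
[G,f_r(\mS)]\geq-\frac{4c}{\pi r}\qquad\text{for all }r>0 .
\]
\end{prop}
\begin{proof}
For $\psi\in E$, put $\xi:=(\mS+i\mu)^{-1}\psi$. As $\ip{G\xi}{\xi}$ is self-adjoint,
\[
\Re\ip{G(\mS+i\mu)^{-1}\psi}{\psi}=\Re\ip{G\xi}{\mS\xi}\geq-c\,\ip{\xi}{\xi}\geq-c\mu^{-2}\ip{\psi}{\psi}.
\]
Integrating over $|\mu|\geq r$ and applying \eqref{eq:integral} to $\mS$ gives $\Re\ip{Gf_r(\mS)\psi}{\psi}\geq-\frac{2c}{\pi r}\ip{\psi}{\psi}$. The left-hand side equals $\frac12\ip{\psi}{[G,f_r(\mS)]\psi}$.
\end{proof}

\section{The Kasparov product of half-closed modules}
\label{sec:product}

We return to the three modules of Assumption~\ref{ass:modules}. To treat the local and global statements together, we call $\{u_n\}_{n\in\N}$ a \emph{cut-off sequence} if either it is an almost idempotent approximate unit for $A$ contained in $\A$, or $\D$ is self-adjoint and $u_n=1$ for all $n$. In both cases
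\[
u_{n+1}u_n=u_n,\qquad u_n\in\Lip(\D_1)\cap\Lip(\D),\qquad u_n\Dom\D^*\subset\Dom\D,\qquad[F_\D,u_n]\sim0,
\]
and $u_na\to a$ for all $a\in A$. We write $\mF_n:=\{\eta\in\Dom\D:u_n\eta=\eta\}$.

\begin{defn}\label{defn:positivity}
The \emph{positivity condition} holds if there is a cut-off sequence such that, for each $n\in\N$,
\begin{enumerate}
\item $\mF_n\subset\Dom\mS$;
\item there is a symmetric operator $W_n$ with $\Dom\D\subset\Dom W_n$ and
\[
\Re\ip{\D\eta}{\mS\eta}\geq-\ip{\eta}{W_n\eta},\qquad\eta\in\mF_n .
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:modules}, suppose that the connection condition (Definition~\ref{defn:connection}) and the positivity condition (Definition~\ref{defn:positivity}) hold. Then the bounded transforms $F_{\D_1}$, $F_{\D_2}$ and $F_\D$ satisfy both conditions of Theorem~\ref{thm:CS}. In particular,
\[
[\D]=[\D_1]\hot_B[\D_2]\in\KK(A,C).
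\]
\end{thm}
\begin{proof}
Write $F:=F_\D$. By Proposition~\ref{prop:connection}(1), it remains to prove that $a^*[F,F_{\D_1}\hot1]a$ is positive modulo compacts. The set of $a\in A$ with this property is closed, so we may assume that $u_na=a$ for some $n$. Put $u:=u_n$ and $\phi:=u_{n+1}$.

The operator $\til\mS:=\til\D_1\hot1$ on $E\oplus E$ is regular and self-adjoint, and it extends $\left(\begin{smallmatrix}0&\mS\\ \mS&0\end{smallmatrix}\right)$. We check Assumption~\ref{ass:local} for $\til\D$, $\til\mS$, $u$ and $\phi$. Condition \ref{L1} holds because $u,\phi\in\Lip(\til\D)$, and because $u\in\Lip(\til\D_1)$ implies $u\in\Lip(\til\mS)$. If $\xi=(\xi_1,\xi_2)\in\Dom\til\D$, then both $\phi\xi_1$ and $\phi\xi_2$ lie in $\mF_{n+2}\subset\Dom\mS$. This gives \ref{L2}, and
\[
\Re\ip{\til\D\phi\xi}{\til\mS\phi\xi}=\sum_{j=1,2}\Re\ip{\D\phi\xi_j}{\mS\phi\xi_j}\geq-\sum_{j=1,2}\ip{\xi_j}{\phi W_{n+2}\phi\,\xi_j}
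\]
gives \ref{L3}, with $W$ acting as $\phi W_{n+2}\phi$ in each summand. By Propositions~\ref{prop:first} and~\ref{prop:second}, the operator $G:=uf_1(\til\D)u$ therefore satisfies
\begin{equation}\label{eq:lower}
[G,f_r(\til\mS)]\geq-c'/r\qquad\text{for all }r>0,
\end{equation}
with $c'$ independent of $r$.

We now compress \eqref{eq:lower} by $Va$. Since $ua=a$, Lemma~\ref{lem:double} gives $GVa\sim VuFa\sim VFa$, and by taking adjoints also $a^*V^*G\sim a^*FV^*$. Moreover $V^*f_r(\til\mS)V=H_r\hot1$, where $H_r:=V^*f_r(\til\D_1)V\in\End(E_1)$. Lemma~\ref{lem:double}, applied to $\D_1$, shows that $K:=H_r-F_{\D_1}$ satisfies the hypothesis of Proposition~\ref{prop:connection}(2). Hence
\[
a^*[F,F_{\D_1}\hot1]a\;\sim\;a^*[F,H_r\hot1]a\;\sim\;a^*V^*[G,f_r(\til\mS)]Va\;\geq\;-c'\|a\|^2/r .
\]
Modulo compacts, the left-hand side is thus self-adjoint and bounded below by $-c'\|a\|^2/r$. It does not depend on $r$, so letting $r\to\infty$ completes the proof.
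\end{proof}

\subsection{The local and global variants}

It remains to recognise the hypotheses of \cite{Dun20} as instances of Definition~\ref{defn:positivity}. In (3) below, $u_n\D u_n$ stands for its closure, which is regular and self-adjoint \cite[Lemma 3.2]{KS19}. This fact serves only to make sense of the hypothesis.

\begin{coro}\label{coro:variants}
Under Assumption~\ref{ass:modules} and the connection condition, each of the following implies $[\D]=[\D_1]\hot_B[\D_2]$. In \textup{(2)} and \textup{(3)}, $\{u_n\}\subset\A$ is an almost idempotent approximate unit for $A$.
\begin{enumerate}
\item $\D$ is self-adjoint, $\Dom\D\subset\Dom\mS$, and for some $c\geq0$,
\[
2\Re\ip{\D\psi}{\mS\psi}\geq-c\,\ip{\psi}{(1+\D^2)^{\frac12}\psi},\qquad\psi\in\Dom\D .
\]
\item For each $n$, we have $u_n\Dom\D\subset\Dom\mS$, and \eqref{eq:local} holds for some $c_n\geq0$.
\item For each $n$, we have $\Dom(\D u_n)\cap\Ran(u_n)\subset\Dom(\D_1u_n\hot1)$, and for some $c_n\geq0$,
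\[
2\Re\ip{\D u_n\psi}{u_n\mS\psi}\geq-c_n\ip{\psi}{(1+(u_n\D u_n)^2)^{\frac12}\psi},\qquad\psi\in\Dom(\D u_n)\cap\Ran(u_n).
\]
\end{enumerate}
\end{coro}
\begin{proof}
In case (1), take $u_n=1$ and $W_n=\frac c2(1+\D^2)^{\frac12}$. In case (2), note that $\mF_n\subset u_n\Dom\D$ and take $W_n=\frac{c_n}2(1+\D^*\D)^{\frac12}$.

In case (3), write $u:=u_n$ and $v:=u_{n+1}$, and let $\eta\in\mF_n$. Then $\eta=v\eta$ lies in $\Dom(\D v)\cap\Ran(v)$. Since $\D_1v\hot1\subset\mS v$, the domain hypothesis gives $\eta=v\eta\in\Dom\mS$. Using $1-v=(1-u)(1-v)$, we compute
\[
\ip{\D\eta}{\mS\eta}-\ip{\D v\eta}{v\mS\eta}=\ip{(1-u)\D\eta}{(1-v)\mS\eta}=\ip{[\D,u]\eta}{[\mS,v]\eta}.
\]
The positivity condition therefore holds with
\[
W_n:=\tfrac12c_{n+1}\big(1+(v\D v)^2\big)^{\frac12}+\|[\D,u]\|\,\|[\mS,v]\| ,
\]
whose domain $\Dom(v\D v)$ contains $\Dom\D$. In all three cases Theorem~\ref{thm:main} applies.
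\end{proof}

\begin{remark}
Case (1) contains \cite[Theorem 3.3]{Dun20}, and case (3) contains \cite[Theorem 6.3]{Dun20}. Case (2) contains both \cite[Theorem 6.11]{Dun20}, where a term $\nu_n\ip{\mS u_n\psi}{\mS u_n\psi}$ with $\nu_n>0$ is added to the right-hand side of \eqref{eq:local}, and \cite[Theorem 6.13]{Dun20}, where one also assumes that $u_n[\D,u_n]u_{n+2}$ maps $\Dom(\D u_{n+2}^2)$ into $\Dom\mS$. In none of the cases do we need $A$ to act essentially on $E_1$.
\end{remark}

\begin{thebibliography}{Dun20}

\bibitem[BJ83]{BJ83}
S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[CS84]{CS84}
A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

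\bibitem[Dun20]{Dun20}
K.~van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616 (2020). Statement numbers refer to the arXiv text.

\bibitem[Hil10]{Hil10}
M.~Hilsum, \emph{Bordism invariance in $\KK$-theory}, Math. Scand. \textbf{107} (2010), 73--89.

\bibitem[Kas80]{Kas80}
G.~G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR \textbf{44} (1980), 571--636.

\bibitem[KS19]{KS19}
J.~Kaad and W.~D. van Suijlekom, \emph{On a theorem of Kucerovsky for half-closed chains}, J. Operator Theory \textbf{82} (2019), 115--145.

\bibitem[Kuc97]{Kuc97}
D.~Kucerovsky, \emph{The $\KK$-product of unbounded modules}, $K$-Theory \textbf{11} (1997), 17--34.

\bibitem[Lan95]{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules: A toolkit for operator algebraists}, Cambridge University Press, 1995.

\bibitem[LM19]{LM19}
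M.~Lesch and B.~Mesland, \emph{Sums of regular self-adjoint operators in Hilbert-$C^*$-modules}, J. Math. Anal. Appl. \textbf{472} (2019), 947--980.

\bibitem[Rei51]{Rei51}
W.~T. Reid, \emph{Symmetrizable completely continuous linear transformations in Hilbert space}, Duke Math. J. \textbf{18} (1951), 41--56.

\bibitem[Ska84]{Ska84}
G.~Skandalis, \emph{Some remarks on Kasparov theory}, J. Funct. Anal. \textbf{56} (1984), 337--347.

\end{thebibliography}

\end{document}
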